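\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\bd}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ex}{ex}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
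\title{Sobolev extensions and two-sided Neumann heat kernel bounds without sectional or principal curvature conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Sobolev extension operators with uniformly bounded norm for domains in a Riemannian manifold that satisfy an approximate two-sided rolling ball condition. The only curvature assumption is that the negative part of the Ricci curvature is small near the boundary, in the Kato sense or in $L^p$-mean for some $p>n/2$. This removes the bounds on the sectional curvature and on the second fundamental form from a theorem of Post, Ramos Oliv\'e and Rose. It also covers non-smooth boundaries and all spaces $W^{1,q}$. The statement fails for $p<n/2$. For smooth domains and pointwise Ricci bounds we determine the optimal order of the $H^1$-extension norm in dimension $n\geq3$. As an application we obtain two-sided Gaussian bounds for the Neumann heat kernel.
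\end{abstract}

\section{Introduction}
The aim of this article is to show that the Ricci curvature is the only curvature needed to control Sobolev extension operators of domains with a two-sided ball condition, and that an integral bound on it suffices. We then apply this to the Neumann heat equation.

Throughout, $M=(M^n,g)$ is a complete connected Riemannian manifold without boundary, $n\geq2$, with distance $d$ and Laplacian $\Delta\geq0$. We write $V(x,t)=\Vol(B(x,t))$ and $T(X,r)=\{\dist(\cdot,X)<r\}$. An \emph{extension operator} for an open set $\Omega\subset M$ is a bounded linear map $E\colon W^{1,q}(\Omega)\to W^{1,q}(M)$ with $Eu=u$ on $\Omega$. On $H^1=W^{1,2}$ we use the norm $(\Vert u\Vert_2^2+\Vert\nabla u\Vert_2^2)^{1/2}$.

In $\RR^n$, extension operators exist for Lipschitz domains~\cite{Stein} and for locally uniform domains~\cite{Jones}, which include Reifenberg flat domains~\cite{KT,LMS}. The theory extends to uniform domains in doubling spaces with a Poincar\'e inequality~\cite{BS}, see also~\cite{Mur}. In those results the uniformity constant of the domain is part of the data. Post, Ramos Oliv\'e and Rose~\cite[Theorem~1.2]{PRR} bounded the norm of an $H^1$-extension operator by geometric quantities. They consider \emph{$(r,H,K)$-regular} domains. These have smooth boundary and satisfy the interior and exterior rolling $r$-ball conditions. In addition, the principal curvatures of $\bd\Omega$ lie in $[-H,H]$, and the sectional curvatures on $T(\bd\Omega,r)$ lie in $[-K,K]$. We keep only the ball conditions, in a weaker form.

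\begin{definition}\label{def:reg}
Let $r>0$ and $\theta\geq0$. An open set $\Omega$ with $\emptyset\neq\Omega\neq M$ is \emph{$(r,\theta)$-regular} if for all $x\in\bd\Omega$ and $s\in(0,r]$ there are points $o^\pm=o^\pm(x,s)$ with
\[
d(x,o^\pm)\leq(1+\theta)s,\qquad B(o^-,s)\subset\Omega,\qquad B(o^+,s)\subset M\setminus\Omega .
\]
\end{definition}

The two rolling $r$-ball conditions imply $(r,0)$-regularity: take $o^\pm$ on shortest geodesics from $x$ to the centers of the two balls. For $\theta>0$ the class contains all sufficiently flat Reifenberg domains of $\RR^n$, so the boundary may be fractal.

Let $\rho(x)$ be the least eigenvalue of $\Ric_x$, let $\rho_-=\max\{0,-\rho\}$, and let $P^U_t$ be the Dirichlet heat semigroup of an open set $U$. For $X\subset M$ put
\[
\kappa_X(p,r):=\sup_{x\in X}\Bigl(\frac1{V(x,r)}\int_{B(x,r)}\rho_-^p\Bigr)^{1/p},\qquad
k_X(r):=\sup_{x\in X}\Bigl\Vert\int_0^{r^2}P_t^{B(x,r)}\rho_-\,\drm t\Bigr\Vert_\infty .
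\]
Both quantities depend only on the metric on $T(X,r)$. The second is non-decreasing in $r$, and it is at most the usual Kato constant $\Vert\int_0^{r^2}P^M_t\rho_-\,\drm t\Vert_\infty$. Our main result is the following.

\begin{thm}\label{main1}
Let $\epsilon_n:=10^{-12n}$. There are constants $C=C(n)$ and, for $p>n/2$, $\epsilon(n,p)>0$ with the following property. Let $\Omega\subset M$ be $(r,\epsilon_n)$-regular, and assume that
\[
\text{\upshape(a)}\ \ k_{\bd\Omega}(r)\leq\epsilon_n\qquad\text{or}\qquad
\text{\upshape(b)}\ \ r^2\kappa_{\bd\Omega}(p,r)\leq\epsilon(n,p)\ \text{ for some }p>n/2 .
\]
Then there is a linear map $E_\Omega$ which is an extension operator $W^{1,q}(\Omega)\to W^{1,q}(M)$ for every $q\in[1,\infty]$, and
\begin{equation}\label{eq:main}
\Vert E_\Omega u\Vert_{L^q(M)}\leq C\Vert u\Vert_{L^q(\Omega)},\qquad
\Vert\nabla E_\Omega u\Vert_{L^q(M)}\leq C\Vert\nabla u\Vert_{L^q(\Omega)}+\frac Cr\Vert u\Vert_{L^q(\Omega)} .
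\end{equation}
\end{thm}

\begin{remark}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\Ric\geq-K$ on $T(\bd\Omega,r)$ with $K\geq0$, then $k_{\bd\Omega}(s)\leq Ks^2$ for $s\leq r$. Shrinking $r$, we get $\Vert E_\Omega\Vert\leq C(n)(1+r^{-1}+\sqrt K)$. This applies to all $(r,H,K)$-regular domains, with no dependence on $H$ or on an upper curvature bound.
\item No lower bound on the volume or the injectivity radius is assumed. No compactness argument is used, so all constants can be computed.
\item For $n\geq3$ the theorem is false if (b) is assumed with $1\leq p<n/2$, even when $\Omega$ is flat with totally geodesic boundary, see Proposition~\ref{prop:counter}. We do not decide the case $p=n/2$.
\end{enumerate}
\end{remark}

The constant in~\cite{PRR} was not expected to be sharp. Under a pointwise Ricci bound we can determine the order of the best one. Let $\cE(\Omega)$ be the infimum of the norms of all extension operators $H^1(\Omega)\to H^1(M)$. Let $\cE_n(r)$ be the supremum of $\cE(\Omega)$ over all $n$-dimensional $M$ and all $(r,0)$-regular $\Omega\subset M$ with smooth boundary such that $\Ric\geq-(n-1)r^{-2}$ on $T(\bd\Omega,r)$. Any lower Ricci bound takes this form after decreasing $r$.

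\begin{thm}\label{main2}
For all $n\geq2$ and $r>0$,
\begin{equation}\label{eq:explicit}
\cE_n(r)^2\leq1+\Bigl(1+\frac3r\Bigr)^2\bigl(1+\e^{22n}\min\{1,r^{-1/2}\}\bigr).
\end{equation}
For $n\geq3$ there are $c,C>0$, depending only on $n$, such that
\begin{equation}\label{eq:order}
\sqrt2+c\,(r^{-1/2}+r^{-1})\leq\cE_n(r)\leq\sqrt2+C(r^{-1/2}+r^{-1}),\qquad r>0 .
\end{equation}
\end{thm}

The number $\sqrt2$ is the norm of the even reflection of a half-space. For its role as a lower bound in $\RR^n$, see~\cite{Lot}.

\subsection*{Applications to the Neumann heat kernel}
Let $\Omega$ be connected with smooth boundary. Denote by $h^\Omega$ its Neumann heat kernel, by $d_\Omega$ the intrinsic distance of $\overline\Omega$, and by $B_\Omega(x,t)$ and $V_\Omega(x,t)$ the intrinsic balls and their volumes.

Under pointwise Ricci bounds, $h^\Omega$ was estimated in~\cite{LY} for convex boundary, and in~\cite{Wang} for second fundamental form bounded below. For small $R^2\kappa_M(p,R)$, \cite[Theorem~1.4]{PRR} gives $h^\Omega_t(x,x)\leq C/\Vol(\Omega\cap B(x,\sqrt t))$ on $(r,H,K)$-regular domains of diameter at most $R/2$. Rose and Wei~\cite{RW} treat a Kato condition on $\rho_-$ together with a lower bound on the second fundamental form. Recently, Bormann and Tewodrose~\cite{BT} derived doubling, Poincar\'e and eigenvalue estimates from a joint Dynkin condition on $\rho_-$ and the negative part of the second fundamental form. They need neither an ambient manifold nor a ball condition, but their hypothesis is stated in terms of $h^\Omega$ itself. The next result assumes nothing about $h^\Omega$ or the second fundamental form.

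\begin{thm}\label{main3}
Let $\Omega$ be connected and $(r,\epsilon_n)$-regular with smooth boundary, and let $k_{\overline\Omega}(r)\leq\epsilon_n$. There is $C=C(n)$ such that for all $x,y\in\Omega$ and $0<t\leq r^2$,
\begin{equation}\label{eq:gauss}
\frac{1}{C\,V_\Omega(x,\sqrt t)}\exp\Bigl(-\frac{Cd_\Omega(x,y)^2}{t}\Bigr)\leq h^\Omega_t(x,y)\leq\frac{C}{V_\Omega(x,\sqrt t)}\exp\Bigl(-\frac{d_\Omega(x,y)^2}{Ct}\Bigr).
\end{equation}
\end{thm}

\begin{cor}\label{cor:int}
Let $p>n/2$ and $R^2\kappa_M(p,R)\leq\epsilon(n,p)$. Let $\Omega$ be connected and $(r,\epsilon_n)$-regular with smooth boundary and $\diam\Omega\leq R$. Then \eqref{eq:gauss} holds for all $t>0$ with $C=C(n,R/r)$. It also holds with $d$ and $\Vol(\Omega\cap B(x,\sqrt t))$ in place of $d_\Omega$ and $V_\Omega(x,\sqrt t)$. The first non-zero Neumann eigenvalue satisfies
\[
\eta_1^\Omega\geq C^{-1}(\diam\Omega)^{-2}.
\]
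\end{cor}

Thus the heat kernel and eigenvalue bounds of~\cite{PRR} hold without $H$ and $K$, the smallness threshold does not depend on the domain, and there is a matching lower heat kernel bound. We make no claim about the Li--Yau gradient estimate of~\cite{PRR} in this generality.

\subsection*{Structure of the article}
Section~\ref{sec:ext} constructs $E_\Omega$ under three assumptions, one of which is an excess estimate of Abresch--Gromoll type. The key step is Lemma~\ref{lem:ball}: a point of $\Omega$ near the boundary is far from the center of an exterior ball, so the excess estimate forces it into the opposite interior ball. This takes the place of the Fermi coordinates of~\cite{PRR}. Section~\ref{sec:geo} derives the three assumptions from the curvature conditions, and proves Theorem~\ref{main1} and the upper bounds in Theorem~\ref{main2}. Section~\ref{sec:heat} treats the heat kernel. The examples showing optimality are in the appendix.

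\section{Sobolev extensions from an excess estimate}\label{sec:ext}
We fix
\[
A:=10^{6n},\qquad\epsilon:=\epsilon_n=A^{-2},\qquad s_0:=A^{-3}r ,
\]
and write $u_B$ for the mean of $u$ over $B$. In this section $\Omega$ is $(r,\epsilon)$-regular, and we assume that the following hold for some constant $C_0$.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $V(y,2t)\leq C_0V(y,t)$ for $y\in T(\bd\Omega,r/20)$ and $0<t\leq r/20$.
\item\label{A2} For the same $y,t$ and all $u\in W^{1,1}(B(y,3t))$,
\[
\int_{B(y,t)}|u-u_{B(y,t)}|\leq C_0t\int_{B(y,3t)}|\nabla u| .
\]
\item\label{A3} If $x\in\bd\Omega$, $0<s\leq s_0$, $d(x,o^\pm)\leq(1+\epsilon)As$ and $d(o^+,o^-)\geq2As$, then
\[
d(y,o^+)+d(y,o^-)\leq2As+s/2\qquad\text{whenever }d(x,y)\leq12s .
\]
\end{enumerate}
Constants $C$ in this section depend only on $n$ and $C_0$.

Put $\delta:=\dist(\cdot,M\setminus\Omega)$ and $\sigma:=\dist(\cdot,\Omega)$, so that $\dist(\cdot,\bd\Omega)=\max\{\delta,\sigma\}$. Call a pair $(z,s)$ \emph{admissible} if $0<s\leq s_0$ and $\dist(z,\bd\Omega)\leq3s$. For such a pair, \ref{A1} shows that every ball with center in $B(z,10As)$ and radius in $[s/100,100A^2s]$ has volume between $C^{-1}V(z,s)$ and $CV(z,s)$. We use this without further comment. Define compact subsets of $\Omega$ by
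\[
W(z,s):=\{\delta\geq s\}\cap\overline B(z,9s),\qquad W^*(z,s):=\{\delta\geq s/4\}\cap\overline B(z,3As).
\]

\begin{lem}\label{lem:ball}
For every admissible $(z,s)$ there is a point $o$ with
\[
W(z,s)\subset\overline B(o,As-s/2)\qquad\text{and}\qquad B(o,As-s/4)\subset W^*(z,s).
\]
\end{lem}
\begin{proof}
Choose $x\in\bd\Omega$ with $d(x,z)\leq3s$, and let $o^\pm=o^\pm(x,As)$. The centers of two disjoint balls in $M$ are at distance at least the sum of the radii. Hence $d(o^+,o^-)\geq2As$. If $y\in W(z,s)$, then $B(y,s)\subset\Omega$, so also $d(y,o^+)\geq As+s$. Since $d(x,y)\leq12s$, \ref{A3} gives $d(y,o^-)\leq As-s/2$. This is the first inclusion with $o=o^-$. The second follows from $\delta(o)\geq As$ and $d(z,o)\leq2As$.
\end{proof}

What follows is a continuous version of the Whitney-type constructions in~\cite{Jones,BS}. For admissible $(z,s)$ and $u\in L^1_{\mathrm{loc}}(\Omega)$, set
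\[
\omega_{z,s}(y):=\bigl(\min\{\delta(y)-s,\ 9s-d(z,y)\}\bigr)_+,\qquad m_su(z):=\frac{\int\omega_{z,s}u}{\int\omega_{z,s}} .
\]
The weight $\omega_{z,s}$ is supported in $W(z,s)$ and is at most $9s$. With $x$ as in the last proof, it is at least $s$ on $B(o^-(x,3s),s)$. Therefore, for every $c\in\RR$,
\begin{equation}\label{eq:weight}
\int\omega_{z,s}\geq C^{-1}sV(z,s),\qquad|m_su(z)-c|\leq\frac C{V(z,s)}\int_{W(z,s)}|u-c| .
\end{equation}

\begin{lem}\label{lem:chain}
For admissible $(z,s)$ and $u\in W^{1,1}_{\mathrm{loc}}(\Omega)$,
\[
\int_{W(z,s)}|u-m_su(z)|\leq Cs\int_{W^*(z,s)}|\nabla u| .
\]
\end{lem}
\begin{proof}
Let $I:=s\int_{W^*(z,s)}|\nabla u|$, and let $P:=\overline B(o,As-s/2)$ with $o$ from Lemma~\ref{lem:ball}. For $y\in P$ put $B_y:=B(y,s/12)$. Since $B(y,s/4)\subset W^*(z,s)$, \ref{A2} gives $\int_{B_y}|u-u_{B_y}|\leq CI$. If $y,y'\in P$ and $d(y,y')\leq s/24$, then $B_y\cap B_{y'}\supset B(y,s/24)$, and hence
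\[
|u_{B_y}-u_{B_{y'}}|\leq CI/V(z,s).
\]
A shortest geodesic from $y\in P$ to $o$ stays in $P$ and splits into at most $24A$ such steps. Thus $\int_{B_y}|u-u_{B_o}|\leq CI$ for all $y\in P$. The set $W(z,s)\subset P$ is covered by at most $C$ of the balls $B_y$, so $\int_{W(z,s)}|u-u_{B_o}|\leq CI$. Now apply \eqref{eq:weight} with $c=u_{B_o}$.
\end{proof}

\begin{prop}\label{prop:avg}
Let $Z\subset M$ be open, and let $s\colon Z\to(0,s_0]$ be $1$-Lipschitz with $(z,s(z))$ admissible for all $z\in Z$. For $u\in W^{1,1}_{\mathrm{loc}}(\Omega)$ and $f\in L^1_{\mathrm{loc}}(\Omega)$ put
\[
v(z):=m_{s(z)}u(z),\qquad\cM f(z):=\frac1{V(z,s(z))}\int_{W^*(z,s(z))}|f| .
\]
Then $v$ is locally Lipschitz, $|v|\leq C\cM u$, and $|\nabla v|\leq C\cM|\nabla u|$. Moreover,
\[
\Vert\cM f\Vert_{L^q(Z)}\leq C\Vert f\Vert_{L^q(\Omega)},\qquad1\leq q\leq\infty .
\]
\end{prop}
\begin{proof}
Write $\omega_z=\omega_{z,s(z)}$ and $W_z=W(z,s(z))$. The bound on $|v|$ is \eqref{eq:weight}. We have
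\[
v(z')-v(z)=\frac{\int(\omega_{z'}-\omega_z)(u-v(z))}{\int\omega_{z'}},\qquad|\omega_{z'}-\omega_z|\leq10\,d(z,z')\mathbf 1_{W_z\cup W_{z'}} .
\]
So $v$ is locally Lipschitz. Since $\limsup_{z'\to z}\mathbf 1_{W_{z'}}\leq\mathbf 1_{W_z}$, we get
\[
|\nabla v|(z)\leq\frac{10}{\int\omega_z}\int_{W_z}|u-v(z)|\leq C\cM|\nabla u|(z)
\]
by \eqref{eq:weight} and Lemma~\ref{lem:chain}.

The bound on $\cM$ is clear for $q=\infty$. If $y\in W^*(z,s)$, then $s/4\leq\delta(y)\leq4As$. Hence $z\in B(y,13A\delta(y))$, and this ball has volume at most $CV(z,s)$. Therefore
\[
\int_Z\frac{\mathbf 1_{W^*(z,s(z))}(y)}{V(z,s(z))}\,\drm z\leq C\qquad\text{for all }y\in\Omega .
\]
Fubini's theorem gives the case $q=1$, and interpolation gives the rest.
\end{proof}

Let $\chi:=\min\{1,(2-3\sigma/s_0)_+\}$ and define
\[
E_\Omega u(z):=\begin{cases}u(z),&z\in\Omega,\\ \chi(z)\,m_{\sigma(z)}u(z),&0<\sigma(z)<s_0,\\ 0,&\text{otherwise.}\end{cases}
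\]

\begin{thm}\label{thm:ext}
Assume \ref{A1}--\ref{A3}, and let $1\leq q\leq\infty$. Then $E_\Omega$ maps $W^{1,q}(\Omega)$ into $W^{1,q}(M)$ and satisfies \eqref{eq:main}. Moreover, for $x\in\overline\Omega$ and $0<t\leq s_0/3$,
\begin{equation}\label{eq:local}
\Vert\nabla E_\Omega u\Vert_{L^q(B(x,t))}\leq C\Vert\nabla u\Vert_{L^q(\Omega\cap B(x,4At))} .
\end{equation}
\end{thm}
\begin{proof}
For $x\in\bd\Omega$ and $s\leq r$, the ball $B(x,3s)$ contains a ball of radius $s$ that misses $\bd\Omega$. So $\bd\Omega$ has no density points and is a null set.

Let $\xi$ be the gradient of $E_\Omega u$ on $M\setminus\bd\Omega$. Proposition~\ref{prop:avg} with $s=\sigma$ on $Z=\{0<\sigma<s_0\}$ gives \eqref{eq:main} with $\xi$ in place of $\nabla E_\Omega u$. It gives \eqref{eq:local} as well, because $\chi=1$ on $B(x,t)$ and $W^*(z,\sigma(z))\subset B(x,4At)$ for $z\in Z\cap B(x,t)$. It remains to show that $\xi$ is the weak gradient of $E_\Omega u$ on all of $M$.

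Let $0<\tau<s_0/6$. On $Z_\tau:=\{\delta<3\tau,\ \sigma<s_0\}$ let $v_\tau$ be the function of Proposition~\ref{prop:avg} for $s=\max\{\tau,\sigma\}$. Put
\[
\zeta_\tau:=\min\{1,(\delta/\tau-1)_+\},\qquad u_\tau:=\zeta_\tau u+(1-\zeta_\tau)\chi v_\tau\in W^{1,1}_{\mathrm{loc}}(M).
\]
Then $u_\tau=E_\Omega u$ outside $N_\tau:=\{\dist(\cdot,\bd\Omega)\leq2\tau\}$. On $N_\tau$ we have $\chi=1$, and so
\begin{equation}\label{eq:layer}
|u_\tau|+|\nabla u_\tau|\leq\mathbf 1_\Omega(|u|+|\nabla u|)+|v_\tau|+|\nabla v_\tau|+\tau^{-1}|u-v_\tau|\mathbf 1_{\{\tau\leq\delta\leq2\tau\}} .
\end{equation}
Fix a compact set $F$, and let $Y_\tau:=\{y\in\Omega:\delta(y)\leq10A\tau,\ \dist(y,F)\leq r\}$. We claim that
\begin{equation}\label{eq:layer2}
\int_{F\cap N_\tau}(|u_\tau|+|\nabla u_\tau|)\leq C\int_{Y_\tau}(|u|+|\nabla u|).
\end{equation}
For $z\in F\cap N_\tau$ the set $W^*(z,s(z))$ lies in $Y_\tau$. Hence Proposition~\ref{prop:avg} with $q=1$ bounds the terms $|v_\tau|$ and $|\nabla v_\tau|$ in \eqref{eq:layer}.

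For the last term, choose a maximal $\tau$-separated subset $\{z_i\}$ of $F\cap\{\tau\leq\delta\leq2\tau\}$, and put $I_i:=\tau\int_{\Omega\cap B(z_i,4A\tau)}|\nabla u|$. The gradient bound of Proposition~\ref{prop:avg} gives $|v_\tau-v_\tau(z_i)|\leq CI_i/V(z_i,\tau)$ on $B(z_i,\tau)$. Together with Lemma~\ref{lem:chain} this yields
\[
\int_{B(z_i,\tau)\cap\{\delta\geq\tau\}}|u-v_\tau|\leq CI_i .
\]
The sets $\Omega\cap B(z_i,4A\tau)$ lie in $Y_\tau$ and have overlap at most $C$. Summing over $i$ proves \eqref{eq:layer2}.

As $\tau\to0$, the bounded sets $Y_\tau$ decrease to the empty set, and $N_\tau$ decreases to the null set $\bd\Omega$. Hence $u_\tau\to E_\Omega u$ and $\nabla u_\tau\to\xi$ in $L^1(F)$. Thus $\xi$ is the weak gradient.
\end{proof}

\section{Geometry near the boundary and the proofs of Theorems~\ref{main1} and~\ref{main2}}\label{sec:geo}
We keep the constants $A$, $\epsilon$, $s_0$, and put $N:=2n$.

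\subsection*{Kato and integral conditions}
For $\phi\in C_c^\infty(M)$ consider the weighted manifold $(M,\tilde g,\tilde\mu)=(M,\e^{2\phi}g,\e^{2\phi}\Vol)$. Let $\tilde d$ be its distance, $\tilde d_o:=\tilde d(o,\cdot)$, and let $\cL=-\e^{-2\phi}\Delta$ be its non-positive weighted Laplacian. Since $\tilde\mu=\e^{-f}\Vol_{\tilde g}$ with $f=(n-2)\phi$, the conformal change formulas give for its $N$-Bakry--\'Emery tensor
\begin{equation}\label{eq:BE}
\widetilde{\Ric}_N:=\Ric_{\tilde g}+\operatorname{Hess}_{\tilde g}f-\frac{\drm f\otimes\drm f}{N-n}
=\Ric+(\Delta\phi)g-\frac{(n-2)(N-2)}{N-n}\,\drm\phi\otimes\drm\phi .
\end{equation}
The last coefficient is at most $N$. The use of this time change under a Kato condition is due to Carron, Mondello and Tewodrose. The next lemma is a local version of~\cite[Theorem~A]{CMT}.

\begin{lem}\label{lem:time}
If $k_{\{x\}}(r)\leq\epsilon$, there is $\phi\in C_c^\infty(M)$ with $0\leq\phi\leq4\epsilon$ and $\widetilde{\Ric}_N\geq-r^{-2}\tilde g$ on $B(x,r/2)$.
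\end{lem}
\begin{proof}
Write $P_t=P_t^{B(x,r)}$. Choose a smooth function $U$ with $\rho_-\leq U\leq\rho_-+\epsilon r^{-2}$, and define on $B(x,r)$
\[
w_0:=\int_0^{r^2}P_tU\,\drm t,\qquad w:=\int_0^{r^2}(1-t/r^2)P_tU\,\drm t .
\]
Then $0\leq w\leq w_0\leq2\epsilon$. The spectral theorem gives $\Delta w_0=U-P_{r^2}U$ and $\Delta w=U-r^{-2}w_0$. So $w_0$ and $w$ are smooth, and $\Delta w\geq\rho_--2\epsilon r^{-2}$.

Let $\phi:=N^{-1}\ln(1+2Nw)$. Then $0\leq\phi\leq4\epsilon$. Since $1\leq1+2Nw\leq2$,
\[
\Delta\phi-N|\nabla\phi|^2=\frac{2\Delta w}{1+2Nw}\geq\rho_--4\epsilon r^{-2}.
\]
By \eqref{eq:BE} we get $\widetilde{\Ric}_N\geq-4\epsilon r^{-2}g\geq-r^{-2}\tilde g$. Finally, multiply $\phi$ by a cut-off function in $C_c^\infty(B(x,r))$ with values in $[0,1]$ that equals $1$ on $B(x,r/2)$.
\end{proof}

For this $\phi$ we have $d\leq\tilde d\leq\e^{4\epsilon}d$ and $\Vol\leq\tilde\mu\leq2\Vol$. The weighted Laplacian comparison theorem~\cite{Qian,WW} says that $\cL\tilde d_o\leq(N-1)a\coth(a\tilde d_o)$ along shortest geodesics from $o$ on which $\widetilde{\Ric}_N\geq-(N-1)a^2\tilde g$. At cut points this holds in the barrier sense. As $t\coth t\leq1+t^2/3$, we obtain
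\begin{equation}\label{eq:lap}
\cL\tilde d_o\leq N/\tilde d_o\quad\text{on }\{0<\tilde d_o<r/4\},\qquad\text{for all }o\in B(x,r/4).
\end{equation}

\begin{prop}\label{prop:comp}
Let $x\in M$ and $k_{\{x\}}(r)\leq\epsilon$.
\begin{enumerate}[label=\upshape(\roman*)]
\item For $y\in B(x,r/20)$, $0<t\leq r/20$, $q\in\{1,2\}$ and $u\in W^{1,q}(B(y,3t))$,
\[
V(y,2t)\leq2\cdot3^{N+1}V(y,t),\qquad\int_{B(y,t)}|u-u_{B(y,t)}|^q\leq2^{N+3}(3t)^q\int_{B(y,3t)}|\nabla u|^q .
\]
\item The implication in \ref{A3} holds at the point $x$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) By \eqref{eq:lap}, the density of $\tilde\mu$ in $\tilde g$-polar coordinates at $o\in B(x,r/4)$, divided by $\tilde d_o^N$, is non-increasing along rays up to radius $r/4$. Therefore
\[
V(y,2t)\leq\tilde\mu(\{\tilde d_y<3t\})\leq3^{N+1}\tilde\mu(\{\tilde d_y<t\})\leq2\cdot3^{N+1}V(y,t).
\]
For the Poincar\'e inequality we use the segment argument of~\cite{CC}. By density we may take $u$ smooth. Let $B=B(y,t)$. Almost every pair $y_1,y_2\in B$ is joined by a unique shortest $\tilde g$-geodesic $\gamma\colon[0,1]\to M$. It lies in $B(y,3t)$, and
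\[
|u(y_1)-u(y_2)|^q\leq(3t)^q\int_0^1|\nabla u|^q(\gamma(\tau))\,\drm\tau .
\]
For fixed $y_1$ and $\tau\geq1/2$, the map $y_2\mapsto\gamma(\tau)$ is injective off the cut locus, with $\tilde\mu$-Jacobian at least $\tau^{N+1}\geq2^{-N-1}$. For $\tau\leq1/2$ we exchange $y_1$ and $y_2$. Hence
\[
\int_B\int_B|u(y_1)-u(y_2)|^q\,\drm\tilde\mu\,\drm\tilde\mu\leq2^{N+1}(3t)^q\tilde\mu(B)\int_{B(y,3t)}|\nabla u|^q\,\drm\tilde\mu ,
\]
and Jensen's inequality gives the claim.

(ii) We adapt the barrier argument of Abresch and Gromoll~\cite{AG}. Rescale so that $s=1$. Then $r\geq A^3$, so \eqref{eq:lap} applies to all distance functions below. The function
\[
\ex:=\tilde d_{o^+}+\tilde d_{o^-}-2A
\]
is non-negative and $2$-Lipschitz for $\tilde d$, and
\begin{equation}\label{eq:exx}
\ex(x)\leq2A\bigl(\e^{4\epsilon}(1+\epsilon)-1\bigr)\leq12A\epsilon=12/A .
\end{equation}
Let $d(x,y)\leq12$, so that $\tilde d(x,y)\leq13$. Since $d\leq\tilde d$, it suffices to show $\ex(y)\leq1/2$. Suppose $\ex(y)>1/2$. Then $\ex>1/4$ on $\{\tilde d_y\leq1/8\}$. By \eqref{eq:exx}, $x$ lies in the annulus $D:=\{1/8<\tilde d_y<14\}$.

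We have $d(x,o^\pm)\geq(1-\epsilon)A$. So on $D$ we have $\tilde d_{o^\pm}\geq A/2$, and hence $\cL\ex\leq4N/A$. Put
\[
b:=8^{-N}/4,\qquad G(t):=b\,(t^{-N}-14^{-N}).
\]
Since $A=10^{6n}>3136\cdot112^{2n}$ for $n\geq2$, we have $b\,14^{-N-2}>4/A$. As $G'<0$, \eqref{eq:lap} gives on $D$
\[
\cL\bigl(-G(\tilde d_y)\bigr)\leq-G''(\tilde d_y)-\frac{N}{\tilde d_y}G'(\tilde d_y)=-bN\tilde d_y^{-N-2}<-\frac{4N}A .
\]
Thus $\cL(\ex-G(\tilde d_y))<0$ in the barrier sense, and this function has no local minimum in $D$. It is non-negative on $\bd D$, because $G(1/8)<1/4$ and $G(14)=0$. Hence it is non-negative on $D$, and
\[
\ex(x)\geq G(13)\geq bN14^{-N-1}>56N/A .
\]
This contradicts \eqref{eq:exx}.
\end{proof}

It is known that global $L^p$-conditions imply Kato conditions, see~\cite{RS} and the heat kernel bounds in~\cite{DWZ}. We need a version whose hypothesis concerns a single ball.

\begin{prop}\label{prop:Lp}
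For $p>n/2$ there is $\epsilon(n,p)>0$ such that $r^2\kappa_{\{x\}}(p,r)\leq\epsilon(n,p)$ implies $k_{\{x\}}(r/16)\leq\epsilon_n$.
\end{prop}
\begin{proof}
Rescale so that $r=1$, and put $\kappa:=\kappa_{\{x\}}(p,1)$. Constants $C$ in this proof depend only on $n$ and $p$. Let $\Theta(y,t):=(t^{-n}V(y,t))^{1/(2p)}$. The volume comparison of Petersen and Wei~\cite{PW}, as stated in~\cite[Theorem~2.1]{DWZ}, reads
\[
\Theta(y,t_2)-\Theta(y,t_1)\leq Ct_2^{1-n/(2p)}\Vert\rho_-\Vert_{L^p(B(y,t_2))}^{1/2},\qquad0<t_1\leq t_2 .
\]
If $t_2\leq1$ and $B(y,t_2)\subset B(x,1)$, the right side is at most $C\kappa^{1/2}\Theta(x,1)$. For small $\kappa$ this is at most $\Theta(x,1)/8$. So $\Theta(x,1/4)\geq\frac78\Theta(x,1)$. For $y\in B(x,1/4)$ we have $\Theta(y,1/2)\geq\frac12\Theta(x,1/4)$. A second application gives $\Theta(y,t)\geq\frac14\Theta(x,1)$, that is,
\begin{equation}\label{eq:vol}
V(y,t)\geq4^{-2p}t^nV(x,1),\qquad y\in B(x,1/4),\quad0<t\leq1/2 .
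\end{equation}

For $s=2^{-j}$ with $j\geq4$, let $\mathrm H(s)$ be the statement that $k_{\{y\}}(s)\leq\epsilon_n$ for all $y\in B(x,1/4-2s)$. It holds for small $s$, since $k_{\{y\}}(s)\leq s^2\sup_{B(x,1)}\rho_-$. We show that $\mathrm H(s/2)$ implies $\mathrm H(s)$. Then $\mathrm H(1/16)$ gives the proposition.

Let $y\in B(x,1/4-2s)$, $B:=B(y,s)$ and $0<t\leq t_0:=s/400$. By $\mathrm H(s/2)$, Proposition~\ref{prop:comp}(i) applies at every point of $B$, with $s/2$ in place of $r$. Cover $B$ by the balls $B(y_i,t)$, where $\{y_i\}$ is a maximal $t$-separated subset of $B$. The balls $B(y_i,3t)$ have bounded overlap. Summing the $L^2$-Poincar\'e inequalities and using \eqref{eq:vol}, we get for $f\in C_c^\infty(B)$
\[
\Vert f\Vert_2^2\leq Ct^2\bigl(\Vert\nabla f\Vert_2^2+t_0^{-2}\Vert f\Vert_2^2\bigr)+\frac{C}{t^nV(x,1)}\Vert f\Vert_1^2 .
\]
The added term $t_0^{-2}\Vert f\Vert_2^2$ makes this true for $t>t_0$ as well. Optimizing in $t$ gives the Nash inequality
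\[
\Vert f\Vert_2^{2+4/n}\leq CV(x,1)^{-2/n}\bigl(\Vert\nabla f\Vert_2^2+t_0^{-2}\Vert f\Vert_2^2\bigr)\Vert f\Vert_1^{4/n}.
\]
By~\cite[Theorem~2.1]{CKS}, it implies $\Vert P^B_t\Vert_{1,\infty}\leq CV(x,1)^{-1}t^{-n/2}\e^{t/t_0^2}$. For $t\leq s^2$, Jensen's inequality then yields
\[
P_t^B\rho_-\leq\bigl(P_t^B\rho_-^p\bigr)^{1/p}\leq Ct^{-n/(2p)}\kappa .
\]
Since $n<2p$, integration gives $k_{\{y\}}(s)\leq C\kappa$ with $C$ independent of $s$. This is at most $\epsilon_n$ if $\epsilon(n,p)$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
In case (a), Proposition~\ref{prop:comp} gives \ref{A1}--\ref{A3} with $C_0=C_0(n)$, and Theorem~\ref{thm:ext} applies. In case (b), Proposition~\ref{prop:Lp} shows that (a) holds with $r/16$ in place of $r$.
\end{proof}

\subsection*{Pointwise conditions}
For Theorem~\ref{main2} we reflect in Fermi coordinates, as in~\cite{PRR}. Instead of a pointwise bound on the shape operator we use an $L^2$-bound along each normal geodesic. For distance spheres, this consequence of the Riccati equation appears in the work of Colding and Naber~\cite{CN}.

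\begin{proof}[Proof of the upper bounds in Theorem~\ref{main2}]
Let $\nu$ be the outward normal and $\psi(s,x):=\exp_x(s\nu)$. Each $x\in\bd\Omega$ is a nearest boundary point of $o^\pm(x,r)$, at distance $r$. Hence $o^\pm(x,r)=\psi(\pm r,x)$, and all normal geodesics realize the distance to $\bd\Omega$ up to length $r$. It follows that $\psi\colon(-r,r)\times\bd\Omega\to T(\bd\Omega,r)$ is a diffeomorphism.

Write $g=\drm s^2+g_s$ and $\partial_sg_s=2g_s(S\cdot,\cdot)$, and let $|S|$ be the Hilbert--Schmidt norm. Along a normal geodesic,
\[
|S|^2=-\partial_s\Tr S-\Ric(\partial_s,\partial_s)\leq-\partial_s\Tr S+(n-1)r^{-2}.
\]
Multiply by $\zeta^2$, where $\zeta(s):=\min\{1,(2-3|s|/r)_+\}$, and integrate by parts. We have
\[
2|\zeta\zeta'\Tr S|\leq\tfrac12\zeta^2|S|^2+2(n-1)\zeta'^2,\qquad\int\zeta'^2=6/r,\qquad\int\zeta^2\leq r .
\]
Therefore $\int_{-r/3}^{r/3}|S|^2\leq26(n-1)/r$. By the Cauchy--Schwarz inequality,
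\[
\vartheta(s):=\int_{-s}^s|S|\leq\sqrt{52(n-1)s/r},\qquad0\leq s\leq r/3 .
\]
Also $g_s\geq\e^{-2\vartheta}g_{-s}$, and the volume elements satisfy $\mathrm{dvol}_s\leq\e^{\sqrt{n-1}\,\vartheta}\mathrm{dvol}_{-s}$. So reflecting a function $v$ from level $-s$ to level $s$ multiplies the density $(|\nabla v|^2+v^2)\,\mathrm{dvol}$ by at most
\begin{equation}\label{eq:distort}
\e^{(2+\sqrt{n-1})\vartheta(s)}\leq\e^{22n\sqrt{s/r}}\leq1+\e^{22n}\sqrt{s/r}.
\end{equation}

Given $u\in H^1(\Omega)$, let $v$ be its projection onto the orthogonal complement of $H_0^1(\Omega)$. Put $\delta_r:=\min\{\delta,r\}$. Then $v$ is orthogonal to $\delta_rv\in H^1_0(\Omega)$, so
\begin{equation}\label{eq:moment}
\int_\Omega\delta_r(|\nabla v|^2+v^2)=-\int_\Omega v\langle\nabla v,\nabla\delta_r\rangle\leq\tfrac12\Vert v\Vert_{H^1(\Omega)}^2 .
\end{equation}
Define $Eu:=u$ on $\Omega$, $Eu(\psi(s,x)):=(1-3s/r)\,v(\psi(-s,x))$ for $0<s<r/3$, and $Eu:=0$ elsewhere. This map is linear, and $Eu\in H^1_{\mathrm{loc}}(M)$ because $u$ and $v$ have the same trace. By the product rule and \eqref{eq:distort},
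\[
\Vert Eu\Vert^2_{H^1(M\setminus\overline\Omega)}\leq\Bigl(1+\frac3r\Bigr)^2\int_\Omega\Bigl(1+\e^{22n}\sqrt{\delta_r/r}\Bigr)(|\nabla v|^2+v^2).
\]
By $\delta_r\leq r$, the Cauchy--Schwarz inequality and \eqref{eq:moment},
\[
\int_\Omega\sqrt{\delta_r/r}\,(|\nabla v|^2+v^2)\leq\min\{1,r^{-1/2}\}\Vert v\Vert^2_{H^1(\Omega)} .
\]
Since $\Vert v\Vert_{H^1}\leq\Vert u\Vert_{H^1}$, we obtain \eqref{eq:explicit}. The upper bound in \eqref{eq:order} follows from it.
\end{proof}

The lower bound in \eqref{eq:order} is proved in the appendix.

\section{Two-sided estimates for the Neumann heat kernel}\label{sec:heat}
We use the following theorem of Grigor'yan, Saloff-Coste and Sturm~\cite{Gri,SC,Sturm}. See~\cite{HSC} for the version with bounded radii, and~\cite{HK} for the removal of the dilation factor in the Poincar\'e inequality. Let $R_0\in(0,\infty]$. Suppose that for all $x\in\overline\Omega$, $0<t<R_0$ and $u\in H^1(\Omega)$,
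\begin{equation}\label{eq:DP}
V_\Omega(x,2t)\leq C'V_\Omega(x,t),\qquad\inf_{c\in\RR}\int_{B_\Omega(x,t)}|u-c|^2\leq C't^2\int_{B_\Omega(x,C't)}|\nabla u|^2 .
\end{equation}
Then \eqref{eq:gauss} holds for $0<t<R_0^2$, with a constant depending only on $C'$.

We deduce \eqref{eq:DP} from the scale-invariant bound \eqref{eq:local}. Murugan~\cite{Mur} uses extension operators in this way on uniform domains. For the earlier theory of inner uniform domains, see~\cite{GSC}.

\begin{prop}\label{prop:DP}
Under the assumptions of Theorem~\ref{main3}, there is $C_1=C_1(n)\geq1$ with
\begin{equation}\label{eq:qc}
d_\Omega(x,y)\leq C_1d(x,y)\qquad\text{for }x,y\in\overline\Omega\text{ with }d(x,y)<s_0/3 .
\end{equation}
Moreover, for every $L\geq1$, \eqref{eq:DP} holds with $R_0=Lr$ and $C'=C'(n,L)$.
\end{prop}
\begin{proof}
Apply \eqref{eq:local} with $q=\infty$ to $u=\min\{d_\Omega(x,\cdot),j\}$. The continuous representative of $E_\Omega u$ agrees with $u$ on $\overline\Omega$, and its gradient is bounded by $C_1$ on $B(x,s_0/3)$. A shortest geodesic of $M$ from $x$ to $y$ lies in this ball, so $u(y)\leq C_1d(x,y)$. Letting $j\to\infty$ gives \eqref{eq:qc}.

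Let $x\in\overline\Omega$ and $t\leq s_0/3$. The set $\Omega\cap B(x,t)$ contains a ball of radius $t/4$. Indeed, this is clear if $\delta(x)\geq t/4$. Otherwise take the center $o^-(x',t/4)$, where $x'$ is a nearest boundary point of $x$. Proposition~\ref{prop:comp}(i) applies at every point of $\overline\Omega$, so with \eqref{eq:qc} we get
\[
C^{-1}V(x,t)\leq\Vol\bigl(\Omega\cap B(x,t/C_1)\bigr)\leq V_\Omega(x,t)\leq V(x,t).
\]
This gives the doubling property for $t\leq t_1:=s_0/(36A)$. For the same $t$, Proposition~\ref{prop:comp}(i) and \eqref{eq:local} give
\[
\inf_c\int_{B_\Omega(x,t)}|u-c|^2\leq\inf_c\int_{B(x,t)}|E_\Omega u-c|^2\leq Ct^2\int_{B(x,3t)}|\nabla E_\Omega u|^2\leq Ct^2\int_{\Omega\cap B(x,12At)}|\nabla u|^2 .
\]
By \eqref{eq:qc}, the last domain lies in $B_\Omega(x,12AC_1t)$. Thus \eqref{eq:DP} holds for $t\leq t_1$.

For $t_1\leq t<Lr$, take a maximal $t_1/10$-separated subset of the geodesic space $(\overline\Omega,d_\Omega)$. Join two of its points if their distance is at most $t_1/2$. By doubling, this graph has degree at most $C(n)$. For adjacent vertices, the two balls of radius $t_1$ and their intersection have comparable volumes. Any two vertices in $B_\Omega(x,3t)$ are joined by a path with at most $Ct/t_1\leq C(n,L)$ edges. So $B_\Omega(x,2t)$ is covered by at most $C(n,L)$ balls of radius $t_1$, each of volume comparable to $V_\Omega(x,t_1)$. This gives doubling at radius $t$. Comparing the means of $u$ along these paths, as in the proof of Lemma~\ref{lem:chain}, gives the Poincar\'e inequality at radius $t$.
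\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Combine Proposition~\ref{prop:DP} for $L=2$ with the theorem quoted above.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:int}]
Constants $C$ now depend on $n$ and $R/r$. The interior ball condition gives $r\leq\diam\Omega\leq R$. By Proposition~\ref{prop:Lp}, $k_M(R/16)\leq\epsilon_n$. After replacing $r$ by $r/16$, we may therefore apply Proposition~\ref{prop:DP}.

By Proposition~\ref{prop:comp}(i), doubling holds on all of $M$ up to radius $R/320$. The graph argument above, applied in $M$, shows that $\overline\Omega$ is covered by at most $C$ balls $B(x_i,s_0/3)$ with $x_i\in\overline\Omega$. By \eqref{eq:qc} and connectedness, the $d_\Omega$-diameter of $\overline\Omega$ is less than $Lr/2$ for some $L=L(n,R/r)$. Intrinsic balls of radius at least $Lr/2$ equal $\overline\Omega$. Hence \eqref{eq:DP} holds with $R_0=\infty$, and \eqref{eq:gauss} holds for all $t>0$.

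The diameter bound and \eqref{eq:qc} give $d\leq d_\Omega\leq Cd$ on $\overline\Omega$. With doubling, this yields
\[
V_\Omega(x,t)\leq\Vol(\Omega\cap B(x,t))\leq CV_\Omega(x,t),\qquad t>0,
\]
and so the second form of the estimate. Finally, the Poincar\'e inequality at radius $Lr/2$ gives $\eta_1^\Omega\geq C^{-1}r^{-2}\geq C^{-1}(\diam\Omega)^{-2}$.
\end{proof}

\appendix
\section{Appendix: Proofs of the optimality statements}
The two main examples use complete metrics $\drm s^2+g_s$ on a product $\RR\times F$, with $\Omega=\{s<0\}$. The function $s$ is $1$-Lipschitz and the $s$-lines have unit speed. Hence $\Omega$ is $(r,0)$-regular for every $r$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{main2}]
Let $n\geq3$. Take $u=1$ on $\Omega=B(0,r)\subset\RR^n$. Every extension has Dirichlet energy at least the capacity of the ball, which is $n(n-2)r^{-2}\Vol(\Omega)$. So $\cE_n(r)\geq\sqrt3/r$, which proves the claim for $r\leq1/2$. Since $\cE_n$ is non-increasing, it remains to show $\cE_n(r)^2\geq2+cr^{-1/2}$ for all large $r$. We use a volume-preserving deformation of the cross-section, compensated by a concave warping. The same mechanism underlies the examples in~\cite{CN}.

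Let $\gamma_0$ be the round metric on $F=S^{n-1}$. Let $Y$ be an eigenfunction with eigenvalue $n-1$ and $\Vert Y\Vert_2=1$. Put
\[
Q:=\drm Y\otimes\nabla Y-\frac{|\nabla Y|^2}{n-1}\,\mathrm{id},\qquad\gamma_t:=\gamma_0(\e^{tQ}\cdot,\cdot).
\]
As $\Tr Q=0$, all $\gamma_t$ have the same volume element. As $Q\nabla Y=\frac{n-2}{n-1}|\nabla Y|^2\nabla Y$,
\begin{equation}\label{eq:drop}
\int_F|\drm Y|^2_{\gamma_t}\leq n-1-ct,\qquad0\leq t\leq1 .
\end{equation}
Fix $0\neq\beta\in C_c^\infty((-3,-2))$ with $0\leq\beta\leq1$. Fix a smooth $\alpha$ that vanishes on $[0,\infty)$, with $\alpha''\in C_c^\infty((-4,0))$, $0\leq\alpha''\leq1$, and $\alpha''=1$ on $[-3,-2]$. Then $|\alpha'|\leq4$ and $0\leq\alpha\leq4|s|$. For a constant $\Lambda$ chosen below and small $\tau>0$, let
\[
r:=(16\Lambda\tau^2)^{-1},\qquad f:=1-\Lambda\tau^2\alpha\ \text{ on }[-r,\infty),\qquad g_s:=f(s)^2\gamma_{\tau\beta(s)} .
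\]
Here $f$ is extended smoothly to $\RR$ with values in $[1/2,1]$.

The shape operator is $S=(f'/f)\,\mathrm{id}+\frac\tau2\beta'Q$. For $|s|<r$ and unit vectors $X$ tangent to $F$, the Riccati, Codazzi and Gauss equations give
\begin{align*}
\Ric(\partial_s,\partial_s)&=(n-1)\Lambda\tau^2\alpha''/f-\tfrac14\tau^2\beta'^2|Q|^2,\\
\Ric(\partial_s,X)&=\tfrac12\tau\beta'(\operatorname{div}_{g_s}Q)(X),\\
\Ric(X,X)&=\Ric_{g_s}(X,X)-g_s\bigl((\partial_sS+(\Tr S)S)X,X\bigr)\geq n-2-O(\tau+\Lambda\tau^2).
\end{align*}
For fixed $\Lambda$ and small $\tau$, the last quantity is at least $1/2$. Off $\supp\beta$, the first quantity is non-negative and the second vanishes. On $\supp\beta$, the first is at least $(\Lambda-C_2)\tau^2$ and the second is at most $C_2\tau$ in modulus, with $C_2$ independent of $\Lambda$ and $\tau$. With $\Lambda:=C_2+2C_2^2$ we get $\Ric\geq0$ on $T(\bd\Omega,r)$ for all small $\tau$.

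Let $u:=\e^{\sqrt n\,s}Y$ on $\Omega$. By $f\leq1$, $n\geq3$ and \eqref{eq:drop},
\[
\Vert u\Vert_{H^1(\Omega)}^2=\int_{-\infty}^0\e^{2\sqrt n\,s}\Bigl((n+1)f^{n-1}+f^{n-3}\int_F|\drm Y|^2_{\gamma_{\tau\beta(s)}}\Bigr)\drm s\leq\sqrt n-c'\tau .
\]
Let $U\in H^1(M)$ extend $u$, and put $a(s):=\int_FU(s,\cdot)Y$. Then $a(0)=1$. The metric is a product for $s\geq0$, so
\[
\Vert U\Vert^2_{H^1(M\setminus\overline\Omega)}\geq\int_0^\infty(a'^2+na^2)\,\drm s\geq\sqrt n .
\]
Hence $\cE(\Omega)^2\geq2+c'\tau/\sqrt n$. Since $\tau=(16\Lambda r)^{-1/2}$, the claim follows.
\end{proof}

\begin{prop}\label{prop:counter}
Let $n\geq3$ and $1\leq p<n/2$. There is a sequence of complete metrics on $M=\RR\times\RR^{n-1}$ for which $\Omega=\{s<0\}$ is isometric to a Euclidean half-space and is $(r,0)$-regular for all $r$, while $\kappa_M(p,1)\to0$ and $\cE(\Omega)\to\infty$.
\end{prop}
\begin{proof}
Let $D:=(0,1)\times(-1,1)^{n-1}$. Choose $0\leq\beta\in C_c^\infty(\RR^n)$ with $\{\beta>0\}=D$, and $u\in C_c^\infty(\RR^n)$ with $u=x_2$ on $\overline D$. For $\lambda>0$ put
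\[
g^\lambda:=\drm s^2+(1+\lambda\beta)^2\drm x_1^2+\drm x_2^2+\dots+\drm x_{n-1}^2 .
\]
Let $I_\lambda$ be the infimum of the $g^\lambda$-Dirichlet energies of all $H^1$-extensions of $u|_\Omega$. We claim that $I_\lambda\to\infty$ as $\lambda\to\infty$.

Suppose an extension $U$ has energy at most $I$. Then
\[
\int_D(1+\lambda\beta)\bigl(|\partial_sU|^2+|\partial_{x_2}U|^2\bigr)\,\drm s\,\drm x\leq I .
\]
Fix $\zeta\in C_c^\infty((-1,1)^{n-1})$ with $\int\zeta=1$, and let
\[
a(s):=-\int U(s,x)\,\partial_{x_2}\zeta\,\drm x=\int\zeta\,\partial_{x_2}U(s,x)\,\drm x .
\]
The first expression gives $a(0)=1$ and $|a(s)-1|\leq C\sqrt{sI}$. So $a\geq1/2$ on $[0,\tau]$ for some $\tau=\tau(I)\in(0,1/2]$. Let $b>0$ be the minimum of $\beta$ on $[\tau/2,\tau]\times\supp\zeta$. The second expression gives
\[
\frac\tau8\leq\int_{\tau/2}^\tau a^2\leq\frac{CI}{\lambda b} .
\]
Thus $\lambda$ is bounded in terms of $I$, which proves the claim.

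Now consider the metric $t^2g^\lambda$ with $0<t\leq1$. Dirichlet energies scale by $t^{n-2}$, and squared $L^2$-norms by $t^n$. Hence $\cE(\Omega)^2\geq I_\lambda/\Vert u\Vert^2_{H^1(\RR^n)}$ for all such $t$. The metric $g^\lambda$ is Euclidean outside a compact set. So $\int\rho_-^p\leq C_\lambda t^{n-2p}$, and unit balls have volume at least some $c_\lambda>0$ independent of $t$. Thus $\kappa_M(p,1)\to0$ as $t\to0$ for fixed $\lambda$. Let $\lambda\to\infty$ and choose $t=t(\lambda)$ small enough.
\end{proof}

\end{document}
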